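\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper, margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*), leftmargin=2.2em, itemsep=0.25em, topsep=0.4em}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title{Anosov Diffeomorphisms and Isolated Planar Ends:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Ures and Yu: an Anosov diffeomorphism
of a complete open surface, with dense periodic points and uniquely
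integrable invariant line fields, has no periodic isolated planar end.
The distance needed to leave a neighborhood of such an end along an unstable
leaf satisfies a contraction inequality, and is therefore uniformly bounded
on periodic points. The neighborhood is then bounded, which contradicts
completeness.
\end{abstract}

\section{Introduction}

All surfaces in this paper are connected, second countable, and without
boundary. Among closed surfaces, only the torus carries an Anosov
diffeomorphism. In fact, by the theorem of Franks and Newhouse, an Anosov
diffeomorphism of a closed surface is topologically conjugate to a hyperbolic
automorphism of $\mathbb T^2$ \cite{Franks,Newhouse}.

On an open surface, both recurrence and the metric matter. White's Anosov
translation of the plane \cite{White} has a complete metric and no periodic
points. A hyperbolic toral automorphism with a fixed point removed has dense
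periodic points and an incomplete metric. Whether completeness and dense
periodic points can occur together is a question that comes from the study of
accessibility for partially hyperbolic diffeomorphisms of three-manifolds,
see \cite{RHRHU} and \cite[Question~3.13]{CRHRHU}.

The plane is ruled out by work of Mendes \cite{Mendes}, and the cylinder by
Hammerlindl, Rodr\'iguez Hertz, and Ures \cite[Lem.~4.3]{HRHU}. Assuming
uniform geometry, Ben Ovadia and DeWitt \cite{BD} construct Margulis measures
and prove compactness when every unstable leaf has infinite measure. Recently
Ures and Yu \cite{UY} settled the question for all surfaces of finite type,
with no assumption of uniform geometry. Our aim is to simplify the proof of
their main theorem.

We use the same hypotheses as \cite{UY}. A diffeomorphism $f$ of a surface $S$
satisfies \emph{Condition A} when:
\begin{enumerate}
\item $f$ has a dense set of periodic points;
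\item $S$ carries a smooth complete Riemannian metric, and $TS=E^s\oplus E^u$
for two continuous $Df$-invariant line fields;
\item for some $C>0$ and $\lambda>1$, and all $v\in E^u$, $w\in E^s$, $n\ge1$,
$$
|Df^n(v)|\ge C\lambda^n|v|,
\qquad
|Df^n(w)|\le C\lambda^{-n}|w|;
$$
\item $E^s$ and $E^u$ integrate uniquely, to invariant foliations $W^s$
and $W^u$.
\end{enumerate}
By transversality, each point has arbitrarily small neighborhoods that are
\emph{product boxes}, that is, open squares whose horizontal segments are
unstable plaques and whose vertical segments are stable plaques.

An end of $S$ is \emph{planar} if some neighborhood of it has genus zero, and
\emph{isolated} if some neighborhood of it contains no other end. An end $e$
with both properties is a puncture: it has an open neighborhood $N\subset S$
such that $N\cup\{e\}$ is homeomorphic to $\mathbb R^2$ (see \cite{Richards}).

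\begin{theorem}[Ures--Yu {\cite[Thm.~1.2]{UY}}]
\label{thm:main}
If $f$ satisfies Condition A on an open surface $S$, then no positive iterate
of $f$ fixes an isolated planar end of $S$.
\end{theorem}

\begin{corollary}[Ures--Yu {\cite[Cor.~1.3]{UY}}]
A surface of finite genus with finitely many ends that carries a
diffeomorphism satisfying Condition A is homeomorphic to $\mathbb T^2$.
\end{corollary}

The corollary is deduced as in \cite{UY}. The ends of such a surface are
isolated and planar, and some iterate fixes all of them. By
Theorem~\ref{thm:main} there are none, so the surface is closed and the
Franks--Newhouse theorem applies.

Ures and Yu prove Theorem~\ref{thm:main} by finding a periodic unstable leaf
that tends to the end. They exclude compact leaves, put an exhausting sequence
of curves in general position, construct unstable rays crossing all of these
curves, and show that the rays are proper, are finite in number, and account
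for every leaf whose positive end tends to the given end. The Banach fixed
point theorem then gives a periodic point with a nondense half-leaf.

The proof in Section~\ref{sec:ends} needs none of these steps. Its only
topological input is that every unstable leaf has a point outside a fixed
punctured disc $U$ around the end, which follows from the Jordan curve theorem
and the existence of one dense leaf. The new ingredient is the inequality
$$
\ell\circ f^{-k}\le\tfrac12\,\ell+c
$$
for the unstable distance $\ell$ to $S\setminus U$. Taking the maximum over a
periodic orbit gives $\ell\le2c$ on that orbit, and it follows that $U$ is
bounded.

\section{Leaving an isolated planar end}
\label{sec:ends}

Let $f$ satisfy Condition A on $S$, and let $e$ be an isolated planar end.
To prove Theorem~\ref{thm:main} we may suppose that $E^u$ is oriented.
If it is not orientable, its unit vectors form a connected double cover of
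$S$, to which $f$ lifts by $v\mapsto Df(v)/|Df(v)|$. The complete metric, the
splitting, and the foliations all lift, and points over periodic points are
periodic, so the lift satisfies Condition A. A punctured disc around $e$ lifts
to one or two punctured discs. Hence there are one or two ends over $e$, they
are isolated and planar, and they are periodic if $e$ is.

The positive unit vector field of $E^u$ is continuous, uniquely integrable,
and bounded in a complete metric. It therefore generates a continuous flow
$(\varphi_t)_{t\in\mathbb R}$, whose orbits are the unstable leaves
parametrized by arclength.

\begin{lemma}
\label{lem:dense}
The unstable leaf of a periodic point $p$ is dense in $S$.
\end{lemma}

\begin{proof}
Let $B$ be a product box that meets $H=\overline{W^u(p)}$. Then $W^u(p)$
contains an unstable plaque of $B$. If $q\in B$ is periodic, its stable plaque
meets this unstable plaque at a point $z$. For a common period $m$ of $p$ and
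$q$, the points $f^{mn}(z)$ lie in $W^u(p)$ and converge to $q$ as
$n\to\infty$. Thus $H$ contains every periodic point of $B$, and so
$B\subset H$. The nonempty closed set $H$ is therefore open, and $H=S$.
\end{proof}

Choose an open neighborhood $N$ of $e$ and an identification of $N\cup\{e\}$
with $\mathbb R^2$ that takes $e$ to the origin. Put
$$
U=\{z\in\mathbb R^2:0<|z|\le1\}.
$$
This is a closed noncompact subset of $S$ whose boundary $\partial U$ is a
circle. If $\Gamma\subset N\cup\{e\}$ is a Jordan curve, the Jordan curve
theorem splits $S\setminus\Gamma$ into two disjoint nonempty open sets, the
part enclosed by $\Gamma$ in $\mathbb R^2$ and the rest. We call them the
\emph{sides} of $\Gamma$. Each has boundary $\Gamma\cap S$ in $S$.

\begin{lemma}
\label{lem:exit}
No unstable leaf is contained in $U$.
\end{lemma}

\begin{proof}
Suppose that $L\subset U$ is an unstable leaf. Lemma~\ref{lem:dense} provides
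a dense unstable leaf $D$. As $L$ is not dense, $D$ and $L$ are disjoint.

Assume first that $L$ contains two plaques of some product box $B\subset N$,
and join them by a compact stable segment $T\subset B$. By transversality, an
arc of $L$ between the endpoints of $T$ meets $T$ in finitely many points. Two
of these that are consecutive along the arc bound arcs $\beta\subset L$ and
$\sigma\subset T$ whose union is a Jordan curve $\Gamma\subset N$. The leaf $D$
can meet $\Gamma$ only at interior points of $\sigma$, where it passes from
one side of $\Gamma$ to the other. Since the flow is transverse to the
connected arc $\sigma$, all such crossings start on the same side. Hence $D$
meets $\sigma$ at most once. This is absurd, because a dense leaf meets every
open subarc of a transversal.

So $L$ contains at most one plaque of each product box in $N$. These boxes
cover the closed set $U$, and hence $L$ is embedded and closed in $S$. It is
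thus a circle or a properly embedded line. In the second case both of its ends
tend to $e$, since $U\cup\{e\}$ is compact. Therefore $L$ or $L\cup\{e\}$ is a
Jordan curve in $N\cup\{e\}$. The connected set $D$ misses this curve, so it
lies on one side, again contradicting its density.
\end{proof}

\begin{remark}
The arguments for these two lemmas are known. The proof of
Lemma~\ref{lem:dense} is the one in \cite[Lem.~4.3]{HRHU}, where it is adapted
from Franks; see also \cite[Lem.~2.1]{UY}. The curve $\beta\cup\sigma$ is the
classical one of Poincar\'e--Bendixson theory, and the two Jordan curves of
Lemma~\ref{lem:exit} are used in a similar way in
\cite[Lems.~2.5 and~2.9]{UY}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $e$ is periodic. Take a multiple $k$ of its period with
$C\lambda^k\ge2$, and set $g=f^{-k}$. Then $g$ fixes $e$ and multiplies the
length of every unstable arc by at most $\frac12$.

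Let $V$ be the open set $S\setminus U$, and define
$$
\ell(x)=\inf\{|t|:\varphi_t(x)\in V\},\qquad x\in S.
$$
By Lemma~\ref{lem:exit}, $\ell$ is finite everywhere. The sets
$\{\ell<r\}=\bigcup_{|t|<r}\varphi_t(V)$ thus form an increasing open cover of
$S$, so $\ell$ is bounded on compact sets. Since $g(U)$ is a neighborhood of
$e$, the set $g(V)\cap U=U\setminus g(U)$ lies in a compact annulus
$\{\varepsilon\le|z|\le1\}$. As $\ell$ vanishes outside $U$, we obtain
$$
c:=\sup_{g(V)}\ell<\infty .
$$

If $y=\varphi_t(x)\in V$, then $g(x)$ is joined to $g(y)$ by an unstable path
of length at most $|t|/2$, and $\ell(g(y))\le c$. Hence
$\ell(g(x))\le|t|/2+c$. Taking the infimum over such $t$ gives
\begin{equation}
\label{eq:contraction}
\ell(g(x))\le\tfrac12\,\ell(x)+c
\qquad\text{for all }x\in S.
\end{equation}

Now let $p\in U$ be periodic, and let $M$ be the maximum of $\ell$ on the
finite $g$-orbit of $p$. Since $g$ permutes this orbit,
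\eqref{eq:contraction} gives $M\le M/2+c$, that is, $M\le2c$. Every path from
$p$ to $V$ meets $\partial U$, so the Riemannian distance $d$ satisfies
$$
d(p,\partial U)\le\ell(p)\le2c.
$$
Periodic points are dense in $U$, and therefore all of $U$ lies within
distance $2c$ of the compact set $\partial U$. Thus $U$ is a closed bounded
subset of a complete Riemannian surface. By the Hopf--Rinow theorem it is
compact, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
S.~Ben Ovadia and J.~DeWitt,
\emph{Anosov diffeomorphisms of open surfaces},
arXiv:2407.16650.

\bibitem{CRHRHU}
P.~D. Carrasco, F.~Rodr\'iguez Hertz, J.~Rodr\'iguez Hertz, and R.~Ures,
\emph{Partially hyperbolic dynamics in dimension three},
Ergodic Theory Dynam. Systems \textbf{38} (2018), 2801--2837.

\bibitem{Franks}
J.~Franks,
\emph{Anosov diffeomorphisms},
in Global Analysis, Proc. Sympos. Pure Math. \textbf{14},
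Amer. Math. Soc., 1970, 61--93.

\bibitem{HRHU}
A.~Hammerlindl, J.~Rodr\'iguez Hertz, and R.~Ures,
\emph{Ergodicity and partial hyperbolicity on Seifert manifolds},
J. Mod. Dyn. \textbf{16} (2020), 331--348; arXiv:1907.04755.

\bibitem{Mendes}
P.~Mendes,
\emph{On Anosov diffeomorphisms on the plane},
Proc. Amer. Math. Soc. \textbf{63} (1977), 231--235.

\bibitem{Newhouse}
S.~E. Newhouse,
\emph{On codimension one Anosov diffeomorphisms},
Amer. J. Math. \textbf{92} (1970), 761--770.

\bibitem{Richards}
I.~Richards,
\emph{On the classification of noncompact surfaces},
Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\bibitem{RHRHU}
F.~Rodr\'iguez Hertz, J.~Rodr\'iguez Hertz, and R.~Ures,
\emph{Partial hyperbolicity and ergodicity in dimension three},
J. Mod. Dyn. \textbf{2} (2008), 187--208.

\bibitem{UY}
R.~Ures and T.~Yu,
\emph{Anosov diffeomorphisms of finite-type surfaces},
arXiv:2609.18253 (2026).

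\bibitem{White}
W.~White,
\emph{An Anosov translation},
in Dynamical Systems (Salvador, 1971), Academic Press, 1973, 667--670.

\end{thebibliography}

\end{document}
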